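\documentclass[prb,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\def\IAP{(5IAP)$_2$CuBr$_4\cdot$2H$_2$O}
\def\Tr{\mathop{\rm Tr}}

\begin{document}

\title{Equation of state of a strong-rung spin ladder at all temperatures and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive, with rigorous error bounds, the equation of state of the spin-1/2 two-leg Heisenberg ladder with dominant rungs, the model for \IAP. A single formula, built from the XXZ chain that shares the two critical fields of the ladder, gives the free energy at every temperature and field. Its error is of order $\delta\ln(1/\delta)$, where $\delta=J/J'$. This is a relative error, whether the free energy is measured from the singlet ground state or from the saturated state, so the formula remains accurate at both quantum critical points. At these points we also prove, for fixed $\delta$, free-fermion scaling with the exact mass, uniformly in the ratio of field detuning to temperature. A frustrating diagonal exchange is allowed. The results hold for $\delta$ below a threshold that we do not evaluate.
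\end{abstract}

\maketitle

A magnet with a singlet ground state and a spin gap can be driven through two quantum critical points by a magnetic field. The gap closes at $H_{c1}$, the moment saturates at $H_{c2}$, and in between the triplets form an interacting quantum fluid \cite{grt}. Two-leg ladders with dominant rungs display this sequence in its simplest form. Their exchange constants are usually inferred from the susceptibility and the magnetization. One therefore needs an equation of state that can be trusted throughout the field-temperature plane.

Landee {\it et al.} \cite{landee} identified \IAP\ as such a ladder, with rung exchange $J'\approx13$\,K, rail exchange $J\approx1$\,K, and critical fields near 8.3\,T and 10.4\,T. They analyzed it with a third-order series \cite{gu} and an activated law \cite{troyer}. The series requires $T\gg J$, and they found that it fails at 1.59\,K above 10\,T. Other treatments reach lower temperatures, but without error bounds. Batchelor {\it et al.} \cite{batchelor} fitted the same data to a different, integrable Hamiltonian. Projecting each rung onto two states gives an XXZ chain \cite{mila}, which misplaces $H_{c1}$. Bouillot {\it et al.} \cite{bouillot} observed numerically that its zero-temperature magnetization is very close to that of the ladder once the field axis is rescaled to match both critical fields. Near those fields, field theory predicts the thermodynamics of free spinless fermions \cite{sss}.

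Rigorous work on the ladder has mostly concerned its spectrum. The gap and an isolated one-particle band are known for weakly coupled systems of this kind \cite{yarotsky}, and the ladder gap has recently been certified by computer at $J'=4J$ \cite{lu}. Effective Hamiltonians have been constructed with errors bounded by the volume times a power of the coupling \cite{sw}. Such an error cannot resolve a critical point, where the quantity to be computed vanishes as $T^{3/2}$. The free-fermion form of the ground-state energy has been proved for dilute continuum gases \cite{ars}.

Here we obtain an equation of state whose {\it relative} error is small at all temperatures and fields. We also prove the predicted scaling law at both critical points. Two observations make this possible. One local change of basis dresses the singlet state and the entire triplet band exactly. Every remaining correction then involves either a high-energy rung state or two nearby particles, and the Pauli principle bounds the latter by the kinetic energy. Neither integrability nor the absence of frustration is used.

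We take a ring with an even number $L$ of rungs and the Hamiltonian
\begin{equation}
{\cal H}=J'\sum_i\Bigl(\bm S_{i,1}\cdot\bm S_{i,2}+\tfrac34\Bigr)
+\sum_{i}\sum_{a=1,2}\bm S_{i,a}\cdot\bigl(J\bm S_{i+1,a}+J_\times\bm S_{i+1,3-a}\bigr).
\end{equation}
The field adds $-hS^z$, with $h=g\mu_BH\ge0$. The model of Ref.~\cite{landee} has $J_\times=0$. We allow $|J_\times|\le\kappa J$ for any fixed $\kappa<1$, and choose units with $k_B=J'=1$, so that $J=\delta>0$. Throughout, $\delta$ is smaller than a constant $\delta_0(\kappa)$. The positive constants $C$, $c$, and those in $O(\cdot)$ depend only on $\kappa$, and $C_p$ may also depend on $p$.

Put $J_\pm=J\pm J_\times$, $\bm S_i=\bm S_{i,1}+\bm S_{i,2}$, and $\bm D_i=\bm S_{i,1}-\bm S_{i,2}$. Then ${\cal H}=Q+V$, where $Q=\sum_iq_i$ counts the triplet rungs and
\begin{equation}
V=\sum_iV_i,\qquad V_i=\tfrac12J_+\bm S_i\cdot\bm S_{i+1}+\tfrac12J_-\bm D_i\cdot\bm D_{i+1}.
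\end{equation}
The operator $\bm S_i$ acts within the triplet $t_+,t_0,t_-$, while $D_i^\alpha$ interchanges the singlet $s$ with the Cartesian triplet state $t_\alpha$.

Let $f(T,h)$ be the free energy per rung for $L\to\infty$, and $m=-\partial f/\partial h$ the magnetization. Let $h_1$ be the zero-field spin gap and $h_2=1+2J$. We measure $f$ from the ground state and from the saturated state by defining
\begin{equation}
p_1=f(0,0)-f(T,h),\qquad p_2=1+\tfrac12J_+-h-f(T,h).
\end{equation}
With $\mu_1=h-h_1$ and $\mu_2=h_2-h$, the derivatives $m_j=\partial p_j/\partial\mu_j$ are $m_1=m$ and $m_2=1-m$.

The reference system is the XXZ chain, written for hard-core bosons as
\begin{equation}
K=\lambda\sum_i\Bigl[\tfrac12J_-(b_i+b_{i+1})^\dagger(b_i+b_{i+1})+\tfrac12J_+n_in_{i+1}\Bigr],
\qquad\lambda=\frac{h_2-h_1}{J_++2J_-}.
\end{equation}
Its pressure is $P(\mu)=\lim(T/L)\ln\Tr e^{-(K-\mu N)/T}$, where $N=\sum_in_i$. This function can be computed by the Bethe ansatz \cite{bethe}, although our proofs do not rely on that. Particle-hole symmetry gives $P(\mu_1)=P(\mu_2)+h-\bar h$, with $\bar h=(h_1+h_2)/2$. Define
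\begin{equation}
\Phi_1=T\ln\Bigl[e^{P(\mu_1)/T}+\zeta\,(1+e^{-h/T})\Bigr],\qquad\Phi_2=\Phi_1-h+\bar h,
\label{eos}
\end{equation}
where $\zeta=e^{-(h_1+\lambda J_-)/T}I_0(\lambda J_-/T)$ and $I_0$ is the modified Bessel function. Our main result is that, for all $T\ge0$, all $h\ge0$, and $j=1,2$,
\begin{equation}
|p_j-\Phi_j|\le C\eta\,\Phi_j,\qquad\eta=\delta\ln(1/\delta).
\label{main}
\end{equation}
For $J_\times=0$ the chain has anisotropy $1/2$ and exchange $(h_2-h_1)/3$. The two critical fields are then the only parameters in Eq.~(\ref{eos}). We work at $T>0$, and the case $T=0$ follows by a limit because the constants do not depend on $T$.

The proof begins with the change of basis. We use quasi-adiabatic continuation \cite{flow} and the relative-bound argument of Ref.~\cite{bhm}, but follow the first two groups of levels at once. Let ${\cal H}(u)=Q+uV$ for $0\le u\le1$. Fix a smooth, real, even function $\varphi$ that equals 1 near zero and vanishes for $|\omega|\ge1/2$. In the eigenbasis of ${\cal H}(u)$, define
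\begin{equation}
[{\cal F}_u(A)]_{EE'}=\varphi(E-E')A_{EE'},\qquad
G_{EE'}=\frac{1-\varphi(E-E')}{E'-E}\,V_{EE'}.
\end{equation}
The solution of $dU/du=GU$, $U(0)=1$, is unitary. It commutes with translations, reflections, and spin rotations. Since $V+[{\cal H}(u),G]={\cal F}_u(V)$,
\begin{equation}
\frac{d}{du}U^\dagger{\cal H}(u)U=\sum_iU^\dagger{\cal F}_u(V_i)U.
\label{flow}
\end{equation}
At $u=0$ the summand is the part of $V_i$ that conserves $Q$,
\begin{equation}
d_i=\tfrac12J_+\bm S_i\cdot\bm S_{i+1}+\tfrac12J_-\sum_\alpha\bigl(|t_\alpha s\rangle\langle st_\alpha|+{\rm h.c.}\bigr).
\end{equation}

To measure locality, let $B_r$ be the interval $\{i-r,\dots,i+1+r\}$, or the whole ring if $r$ is too large. Put $\|A\|_p=\|A\|+\sup_r(1+r)^p\inf\|A-A_r\|$, where the infimum is over operators $A_r$ supported in $B_r$. We need two standard consequences of Lieb-Robinson bounds, both uniform in $L$ \cite{nsy}.

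(i) The evolution $\tau^u_t$ generated by ${\cal H}(u)$ obeys $\|\tau^u_t(A)\|_p\le C_p(1+|t|)^p\|A\|_p$.

(ii) Suppose $G$ is a sum of translates of an operator whose norms are at most $C_p\delta$ for every $p$. Then for every $p$ there is a $p'$ such that $\|U^\dagger AU-A\|_p\le C_p\delta\|A\|_{p'}$.

Both ${\cal F}_u(V)$ and $G$ are time integrals of $\tau^u_t(V)$ against bounded weights that decay faster than any power. By (i), the hypothesis of (ii) therefore holds. Furthermore,
\[
\tau^u_t(V_i)-\tau^0_t(V_i)=iu\int_0^t\tau^u_{t-t'}\bigl([V,\tau^0_{t'}(V_i)]\bigr)\,dt',
\]
and the commutator acts on four rungs and has norm $O(\delta^2)$. It follows that
\begin{equation}
\|U^\dagger{\cal F}_u(V_i)U-d_i\|_p\le C_p\delta^2.
\label{second}
\end{equation}

Suppose for now that, along the whole path, the lowest level, the next $3L$ levels, and the rest of the spectrum are separated by at least $1/2$. First-order perturbation theory shows that the projectors onto the first two groups obey $d\Lambda/du=[G,\Lambda]$. Hence $U$ carries the projectors $\Lambda_0$ and $\Lambda_1$ onto $Q=0$ and $Q=1$ into them. The filtered operator ${\cal F}_u(V_i)$ has no matrix elements across either gap. Therefore {\it each} summand in Eq.~(\ref{flow}) commutes with $\Lambda_0$ and $\Lambda_1$, and so does
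\[
R_i=\int_0^1\bigl[U^\dagger{\cal F}_u(V_i)U-d_i\bigr]\,du.
\]

Let $e_0$ be the eigenvalue of $R_i$ on the product of singlets. Let $R_{i,r}$ be the partial expectation of $R_i-e_0$ with singlets on all rungs outside $B_r$. Set $X_{i,r}=R_{i,r}-R_{i,r-1}$, with $R_{i,-1}=0$. Partial expectation is a contraction that fixes the operators supported in $B_r$. Equations (\ref{flow}) and (\ref{second}) then give
\begin{equation}
\tilde{\cal H}\equiv U^\dagger{\cal H}U-Le_0=Q+\sum_id_i+\sum_{i,r}X_{i,r},\qquad
\|X_{i,r}\|\le\frac{C_p\delta^2}{(1+r)^{p}},
\label{dressed}
\end{equation}
with $e_0=O(\delta^2)$. Every term $Y=d_i$ or $X_{i,r}$ is Hermitian and invariant under spin rotations. It annihilates the singlet state of its support $B$ and preserves the states with one triplet in $B$. In particular $\pm Y\le\|Y\|\sum_{l\in B}q_l$, and summation yields
\begin{equation}
(1-C\delta)Q\le\tilde{\cal H}\le(1+C\delta)Q.
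\label{relative}
\end{equation}
The same derivation applies on any initial segment of the path. By the min-max principle, Eq.~(\ref{relative}) makes both gaps larger than $3/4$ wherever they were assumed to be at least $1/2$. The eigenvalues are continuous in $u$, so the assumption holds up to $u=1$. Thus $Le_0$ is the ground-state energy.

On the one-triplet states, $\tilde{\cal H}$ has the exact dispersion
\begin{equation}
\epsilon(k)=1+J_-\cos k+\sum_{r\ge0}a_r\cos kr,\qquad|a_r|\le C_p\delta^2(1+r)^{-p}.
\end{equation}
Define $\xi_1(k)=\epsilon(k+\pi)-\epsilon(\pi)$ and $\xi_2(k)=J_-(1-\cos k)$. Since $1-\cos kr\le r^2(1-\cos k)$,
\begin{equation}
\xi_j(k)=[1+O(\delta)]\,J_-(1-\cos k)=\frac{k^2}{2M_j}+O(\delta k^4).
\label{band}
\end{equation}
Here $1/M_1=\epsilon''(\pi)=J_-+O(\delta^2)$ and $1/M_2=J_-$. The gap is $h_1=\epsilon(\pi)=1-J_-+O(\delta^2)$, and so $\lambda=1+O(\delta)$. The $a_r$ depend on $L$, and we pass to a subsequence along which all of them converge. Equation (\ref{critical}) below expresses $h_1$ and $M_1$ through $f$, so these two limits do not depend on the subsequence.

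We prove Eq.~(\ref{main}) in three regions. The first is $T\ge T_*=1/[5\ln(1/\delta)]$, where $\delta/T\le5\eta$. By Eq.~(\ref{relative}), $p_1$ lies between the two values
\[
T\ln\bigl(1+y\,e^{\pm C\delta/T}\bigr),\qquad y=e^{-1/T}[1+2\cosh(h/T)].
\]
So does $\Phi_1$, because $0\le K\le C\delta N$ and $\zeta=e^{-[1+O(\delta)]/T}$. The operator $V_i-J_+/2$ annihilates $|t_+t_+\rangle$, so it is bounded by $C\delta$ times the number of its rungs that are not in the state $t_+$. Hence $p_2$ obeys the same bounds with $y=e^{(1-h)/T}+e^{-h/T}+e^{-2h/T}$. By particle-hole symmetry, so does $\Phi_2$. The inequality $\ln(1+ye^a)\le e^a\ln(1+y)$ for $a\ge0$ now gives Eq.~(\ref{main}).

The second region is that of the susceptibility measurements, $T\le c$ and $h\le1/2$. There we claim that
\begin{equation}
p_1=T\zeta_*\,[1+2\cosh(h/T)]\,[1+O(e^{-1/5T})],\qquad
\zeta_*=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{-\epsilon(k)/T},
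\label{dilute}
\end{equation}
where $e^{-1/5T}$ means $e^{-1/(5T)}$. Cut the ring into boxes of $\ell=\lceil e^{1/4T}\rceil$ rungs. The terms of Eq.~(\ref{dressed}) that are not contained in a box are bounded above and below by $\pm\sum_lw_lq_l$. The weight $w_l$ decays faster than any power of the distance to a cut, and its sum over a box is $O(\delta)$. Thus $\tilde{\cal H}$ lies between two sums of independent box Hamiltonians. Each box Hamiltonian has the singlet state at zero energy, preserves the one-triplet states, and is at least $(1-C\delta)Q$.

Consider the partition function of one box. Its one-triplet part is $[1+2\cosh(h/T)]\Tr e^{-A/T}$, where $A$ is an $\ell\times\ell$ matrix. This matrix differs by $O(\delta)$ in trace norm from the circulant matrix with eigenvalues $\epsilon(2\pi n/\ell)$. Both spectra lie above $1-C\delta$. Including the error of the Riemann sum, we get
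\[
|\Tr e^{-A/T}-\ell\zeta_*|\le C(\delta/T)\,e^{-(1-C\delta)/T}.
\]
States with two or more triplets contribute at most $C\ell^2e^{-2(1-h-C\delta)/T}$. The same bound covers the nonlinear terms of the logarithm. Relative to $\ell\zeta_*e^{h/T}$, all these errors are at most $Ce^{-(1/4-C\delta)/T}$. This proves Eq.~(\ref{dilute}).

The same argument applied to $K$ gives $P(\mu_1)=T\zeta e^{h/T}[1+O(e^{-1/5T})]$. Equation (\ref{band}) gives $\zeta_*=[1+O(\delta)]\zeta$, since $\int e^{-a(1-\cos k)}dk$ has a bounded logarithmic derivative with respect to $\ln a$. For $T\le T_*$ we have $e^{-1/5T}\le\delta$, so Eq.~(\ref{main}) holds for $j=1$. It then holds for $j=2$, because $p_2-p_1=\Phi_2-\Phi_1+O(\delta^2)$ and $\Phi_2\ge\Phi_1+1/3$ in this region.

Magnetizations follow from free energies by convexity. Let $p$ and $\Phi$ be convex, with $|p-\Phi|\le\vartheta\Phi$ at $\mu$ and $\mu\pm a$, where $\vartheta\le1$. Comparing difference quotients gives
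\begin{equation}
(1-\vartheta)\Phi'(\mu-a)-\frac{2\vartheta}{a}\Phi(\mu-a)\le p'(\mu)\le(1+\vartheta)\Phi'(\mu+a)+\frac{2\vartheta}{a}\Phi(\mu).
\label{convex}
\end{equation}
Either one-sided derivative may be used. Apply this to Eq.~(\ref{dilute}), which is even in $h$, with $a=Te^{-1/10T}$. For $h\le1/3$ it gives
\[
m=2\zeta_*\sinh(h/T)+O(e^{-1/10T})\,\zeta_*e^{h/T}.
\]
When $T\ll J$ and $Te^{-1/10T}\ll h\ll T$, Laplace's method turns this into
\begin{equation}
m/h\simeq\sqrt{2M_1/\pi T}\;e^{-h_1/T}.
\end{equation}
This is the law of Troyer {\it et al.} \cite{troyer}, obtained without neglecting the interactions between triplets.

The third region, $h\ge1/2$, contains the whole magnetization process. We first eliminate the rung states $t_0$ and $t_-$, which we call high. For $j=1$ we use $\tilde{\cal H}-hS^z$, with $s$ an empty site and $t_+$ a particle. For $j=2$ we use ${\cal H}-hS^z$ minus its saturated value, with $t_+$ an empty site and $s$ a particle. The interaction terms $Y$ are then $V_i-J_+/2$. In both cases $n_l$ is the particle number on rung $l$. For a term $Y$ with support $B$, let $\Pi_B$ project onto the states with no high rung in $B$, and put
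\[
W_B=\sum_{l<l'\in B}n_ln_{l'}.
\]
Let ${\cal H}^\flat_j$ be the compression of the Hamiltonian to the states with no high rung at all.

The key fact is that $Y$ can take a state out of the range of $\Pi_B$ only if $B$ contains at least two particles. For $j=1$ this holds because $Y$ preserves both $S^z$ and the one-triplet states. For $j=2$ the only such process is the creation of two triplets from $|ss\rangle$. The Schwarz inequality therefore gives, for any $\gamma>0$,
\begin{equation}
Y\ge\Pi_BY\Pi_B-(\|Y\|+\gamma)(1-\Pi_B)-\gamma^{-1}\|Y\|^2W_B.
\label{schwarz}
\end{equation}
We take $\gamma=\|Y\|$ for $Y=X_{i,r}$, and $\gamma=1/16$ for $Y=V_i-J_+/2$. The terms $d_i$ conserve $Q-S^z$ and so commute with $\Pi_B$. For them we can set $\gamma=0$ and omit the last term. In both cases the last terms in Eq.~(\ref{schwarz}) add up to at most $C\delta^2W$, where
\[
W=\sum_i\sum_{r=1}^{L/2}r^{-4}n_in_{i+r}.
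\]

The lower bound just obtained conserves the position and type of every high rung. Fix the set $S$ of high rungs. Restoring the terms that meet $S$ changes the energy by at most $C\delta|S|$. What then remains, apart from the energy of the high rungs, is ${\cal H}^\flat_j-C\delta^2W$ compressed to the states with $S$ empty. After all subtractions, each high rung costs at least $1-C\delta$ for $j=1$, and at least $h-1/8-C\delta$ for $j=2$. For $h\ge1/2$ both costs exceed
\[
\Gamma_j=\tfrac14+\max(-\mu_j,0).
\]
Compressing a Hamiltonian to a subspace can only decrease its partition function. Write $p[A]=\lim(T/L)\ln\Tr e^{-A/T}$. Summing over $S$ and over the two types of high rung, we obtain
\begin{equation}
p[{\cal H}^\flat_j]\le p_j\le p[{\cal H}^\flat_j-C\delta^2W]+2Te^{-\Gamma_j/T}.
\label{high}
\end{equation}

Next we pass to Jordan-Wigner fermions $c_l$, with a sign $(-1)^l$ that moves the band minimum to $k=0$. Terms that cross the seam of the ring have bounded total norm and do not affect any pressure. From each compressed $X_{i,r}$, subtract the quadratic form in $c^\dagger,c$ that has the same one-particle matrix elements. The remainder conserves the particle number and vanishes on states with at most one particle in $B_r$. It is therefore bounded by $\pm2|B_r|\,\|X_{i,r}\|W_{B_r}$. The quadratic forms add up to the exact dispersion. For $j=2$ there are no such remainders. Thus Eq.~(\ref{high}) becomes
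\begin{equation}
p[{\cal H}_j^+]\le p_j\le p[{\cal H}_j^-]+2Te^{-\Gamma_j/T},
\label{sandwich}
\end{equation}
where
\begin{equation}
{\cal H}_j^\pm=\sum_k[\xi_j(k)-\mu_j]\,c_k^\dagger c_k+\tfrac12J_+\sum_in_in_{i+1}\pm C\delta^2W.
\end{equation}

The Pauli principle now controls $W$. Since $c_ic_{i+r}=c_i(c_{i+r}-c_i)$ and $\|c_i\|=1$,
\begin{equation}
\sum_in_in_{i+r}\le\sum_i(c_{i+r}-c_i)^\dagger(c_{i+r}-c_i)\le2r^2\sum_k(1-\cos k)\,c_k^\dagger c_k.
\label{pauli}
\end{equation}
Up to seam terms, it follows that $\delta^2W\le C\delta K$, and that $K$ lies between two constant multiples of its kinetic part. Together with Eq.~(\ref{band}), this gives
\begin{equation}
(1-C\delta)K\le{\cal H}_j^\pm+\mu_jN\le(1+C\delta)K.
\label{compare}
\end{equation}

To convert Eq.~(\ref{compare}) into a relative error we need some elementary properties of the free-fermion pressure
\[
P_\xi(\mu)=T\int_{-\pi}^\pi\frac{dk}{2\pi}\ln\bigl[1+e^{(\mu-\xi(k))/T}\bigr].
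\]
Rescaling $k$ shows that all dispersions with $c\delta k^2\le\xi\le C\delta k^2$ give the same $P_\xi$ up to a bounded factor. The pressures of $K$ and $K/2$ are therefore comparable to $P_\xi$ as well. Also $\ln(1+y)\ge y/2$ for $0\le y\le1$, so
\begin{equation}
P_\xi(\mu)\ge cT\,e^{\min(\mu,0)/T}\int_{-\pi}^\pi e^{-\xi/T}dk.
\label{lower}
\end{equation}
The integral is at least $c\min(1,\sqrt T)$, and hence $Te^{-\Gamma_j/T}\le Ce^{-1/5T}P(\mu_j)$.

The pressure of $(1-a)K-\mu N$ is convex and nonnegative as a function of $a$, and at $a=1/2$ it is at most $CP$. For $|a|\le1/2$ it therefore differs from $P$ by at most $C|a|P$. Equations (\ref{sandwich}) and (\ref{compare}) now give, for every $h\ge1/2$ and every $T$,
\begin{equation}
|p_j-P(\mu_j)|\le C\theta\,P(\mu_j),\qquad\theta=\delta+e^{-1/5T}.
\label{xxz}
\end{equation}
Directly from Eq.~(\ref{eos}), $0\le\Phi_j-P(\mu_j)\le2Te^{-\Gamma_j/T}$ in this region. Since $\theta\le2\delta$ for $T\le T_*$, this completes the proof of Eq.~(\ref{main}).

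We now draw the consequences for the magnetization curve. The natural energy scale is $\sigma=T+\max(\mu_j,0)$. Let $j$ label the nearer critical field. Then $\Phi_j\le C\sigma$ and $|\partial\Phi_j/\partial h|\le2$. Put $m_\Phi=\partial\Phi_1/\partial h$ and $a=\sqrt\eta\,\sigma$. For every $T$ and every $h\ge a$, Eqs.~(\ref{main}) and (\ref{convex}) give
\begin{equation}
m_\Phi(h-a)-C\sqrt\eta\le m(h)\le m_\Phi(h+a)+C\sqrt\eta.
\end{equation}

At low temperature the error in the magnetization is also relative. Let $\nu=dP/d\mu$ be the particle density of the chain. For $A\ge1$, Eq.~(\ref{lower}) implies $P(\mu-A\sigma)\le Ce^{-A}P(\mu)$. Choose $A$ so that $Ce^{-A}\le1/2$. Convexity then gives $P\le2A\sigma\nu$. Inserting this in Eq.~(\ref{convex}) with $a=\sqrt\theta\,\sigma$, we find for $h\ge2/3$ and $T\le c$ that
\begin{equation}
(1-C\sqrt\theta)\,\nu(\mu_j-\sqrt\theta\,\sigma)\le m_j\le(1+C\sqrt\theta)\,\nu(\mu_j+\sqrt\theta\,\sigma).
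\label{mag}
\end{equation}
The uncertainty in the field is a small fraction of $\sigma$, so it vanishes at each critical point. At $T=0$, Eq.~(\ref{mag}) shows that $m$ leaves zero continuously, and exactly at the spin gap $h_1$. It reaches saturation continuously at $h_2$. This proves the rescaled chain mapping of Ref.~\cite{bouillot} and extends it to positive temperature.

Close to either critical field we can remove the $O(\delta)$ error altogether. Put $x=\sigma/J_-$. For fixed $\delta$, $h\ge1/2$, and $x\le c$, we prove that
\begin{equation}
p_j=-\sqrt{\frac{M_j}{2\pi}}\;T^{3/2}\,{\rm Li}_{3/2}\bigl(-e^{\mu_j/T}\bigr)\Bigl[1+O\Bigl(\sqrt{x\ln(1/x)}\Bigr)\Bigr].
\label{critical}
\end{equation}
This is the scaling form proposed by Sachdev, Senthil, and Shankar \cite{sss}. The error bound is uniform in $\mu_j/T$, so it covers the activated, critical, and degenerate regimes together.

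Write $\xi=\xi_j$ and $\mu=\mu_j$. Let $F(k)$ and $F_{1/2}(k)\ge F(k)$ be the Fermi functions for the dispersions $\xi$ and $\xi/2$. For $b\ge1$,
\begin{equation}
\int\xi F_{1/2}\,dk\le CP_\xi,\qquad\int_{\xi\ge8b\sigma}\xi F_{1/2}\,dk\le Ce^{-b}P_\xi.
\label{tail}
\end{equation}
The first inequality follows from the convexity of $P_{a\xi}$ in $a$, which bounds $\int\xi F_{1/2}\,dk/2\pi$ by $4P_{\xi/4}$. For the second, note that $F_{1/2}\le e^{-b}e^{[\min(\mu,0)-\xi/4]/T}$ on the domain of integration, and apply Eq.~(\ref{lower}) to $\xi/8$.

For a lower bound on $p_j$, we use the free Gibbs state as a trial state for ${\cal H}_j^+$. Its density is $\rho=\int F\,dk/2\pi\le C\sqrt x$, and Wick's theorem gives
\[
\langle n_in_{i+r}\rangle=\rho^2-\Bigl(\int F\cos kr\,\frac{dk}{2\pi}\Bigr)^2\le r^2\rho\int k^2F\,\frac{dk}{2\pi}.
\]
By Eq.~(\ref{tail}), the interaction energy per rung is at most $C\sqrt x\,P_\xi$. Hence $p_j\ge(1-C\sqrt x)P_\xi$.

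For an upper bound, we drop the repulsion $J_+$ from ${\cal H}_j^-$ and sharpen Eq.~(\ref{pauli}). Split each fermion operator into its parts with $|k|\le k_0$ and $|k|>k_0$, denoted by $<$ and $>$. With $\psi=c_{i+r}-c_i$,
\[
c_ic_{i+r}=c_i\psi^>+c_i^<\psi^<-\psi^<c_i^>.
\]
For large $L$ we have $\|c_i^<\|^2\le k_0$ and $\|\psi^<\|^2\le r^2k_0^3$. Bound the left factor of each product by its norm, square, and sum over $i$ and $r$. The result is
\begin{equation}
W\le C\Bigl[k_0\sum_{|k|\le k_0}k^2c_k^\dagger c_k+\sum_{|k|>k_0}k^2c_k^\dagger c_k\Bigr].
\end{equation}
So ${\cal H}_j^-$ exceeds a free Hamiltonian in which $\xi$ is lowered by the fraction $C\delta k_0$ for $|k|\le k_0$, and by the fraction $C\delta$ elsewhere. The lowered dispersion is at least $\xi/2$. The pressure therefore rises by at most the integral of this fraction against $\xi F_{1/2}$. Choose $k_0=C\sqrt{x\ln(1/x)}$, so that $\xi\ge8\sigma\ln(1/x)$ for $|k|>k_0$. By Eq.~(\ref{tail}) the rise is at most $C\delta(k_0+x)P_\xi$. The last term in Eq.~(\ref{sandwich}) is at most $Ce^{-1/5T}P_\xi\le CxP_\xi$.

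Finally, Eqs.~(\ref{band}) and (\ref{tail}) show that replacing $\xi$ by $k^2/2M_j$ changes $P_\xi$ by the fraction $O(x)$. Extending the integral to the whole line changes it by the fraction $O(e^{-c/x})$. The resulting integral is the polylogarithm in Eq.~(\ref{critical}), which is thus proved.

Now apply Eq.~(\ref{convex}) with $a=[x\ln(1/x)]^{1/4}\sigma$. The density of the free gas is at least $cP_\xi/\sigma$, and it changes only by the fraction $O(a/\sigma)$ under a shift of $\mu$ by $a$. For $h\ge2/3$ we obtain
\begin{equation}
m_j=-\sqrt{\frac{M_jT}{2\pi}}\;{\rm Li}_{1/2}\bigl(-e^{\mu_j/T}\bigr)\Bigl[1+O\bigl([x\ln(1/x)]^{1/4}\bigr)\Bigr].
\label{mcrit}
\end{equation}
At $T=0$ this is the square-root law $m_j\simeq\sqrt{2M_j\mu_j}/\pi$. At the critical fields themselves it gives $m_j\simeq0.241\sqrt{M_jT}$. At saturation the mass is exactly $1/(J-J_\times)$, whereas $h_2=J'+2J$ does not involve $J_\times$. The amplitude of Eq.~(\ref{mcrit}) at $H_{c2}$ therefore offers a test of the assumption that the diagonal exchange is negligible.

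For \IAP, the critical fields and the value $g=2.10$ reported in Ref.~\cite{landee} correspond to $h_1\approx11.7$\,K and $h_2\approx14.7$\,K. With $J_\times=0$ these fix a reference chain with exchange close to 1.0\,K and anisotropy $1/2$. Equation (\ref{eos}) then predicts the intrinsic magnetization with no further parameter. This includes the temperatures 0.4\,K and 1.59\,K, where the series used in Ref.~\cite{landee} is inapplicable or fails. We have not evaluated $\delta_0$ or $C$. Our bounds therefore do not certify a numerical accuracy at the value $\delta\approx0.08$ of this compound, and we have made no new fit to the data. They also do not determine correlation exponents, nor do they resolve plateaus narrower than the field uncertainty in Eq.~(\ref{mag}).

In summary, the thermodynamics of a strong-rung ladder, with or without diagonal frustration, is given at all temperatures and fields by the single formula (\ref{eos}), with relative error $O(\delta\ln(1/\delta))$. In the region of the magnetization process this error falls to $O(\delta)$ at low temperature. Both critical points obey the free-fermion scaling law, with the exact gap and masses, and with an error that vanishes as the critical point is approached.

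\end{document}
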